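\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\UC}{\mathsf{UC}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\spread}{\operatorname{spread}}
\newcommand{\leak}{\operatorname{leak}}
\newcommand{\bal}{\mathbf{1}_{\mathrm{bal}}}

\title{Infinitely Many Assumptions in Two-Party Secure Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all relativizing implications among the assumptions ``two semi-honest parties can evaluate $f$ securely,'' where $f$ is a finite deterministic function whose output goes to both parties. The assumption for $f$ implies the assumption for $g$ relative to every oracle if and only if $g$ reduces to $f$ unconditionally, and this relation is decidable. We then give an infinite family of functions, none of which reduces to any finite collection of the others.

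Our separations also hold for universally composable protocols with ideal commitments. They therefore refute, for relativizing reductions, the conjecture of Maji, Prabhakaran and Rosulek (2010) that reductions between finite functionalities give rise to only finitely many distinct intractability assumptions.
\end{abstract}

\section{Introduction}

The theorem of Kushilevitz and Beaver \cite{Kus92,Bea89} is one of the basic facts of secure computation. Suppose that Alice holds $x$, Bob holds $y$, and both are to learn $f(x,y)$ and nothing else, where $f$ is a finite function. For unbounded semi-honest parties, this is possible exactly when $f$ is \emph{decomposable}. Informally, this means that the parties can reach the output by taking turns announcing facts that it would reveal anyway.

Against efficient parties, oblivious transfer suffices to evaluate every function \cite{Yao86,GMW87}. Conversely, a protocol for any function with an embedded OR yields oblivious transfer \cite{Kil91,KKMO00}, and such functions are called \emph{complete}. Many functions are neither decomposable nor complete. The best known is the one with table
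\[
\begin{pmatrix}1&1&2\\4&0&2\\4&3&3\end{pmatrix}.
\]

Each such function defines an intractability assumption. Write $\SH(f)$ for the statement that $f$ has a protocol secure against efficient semi-honest parties. Write $\UC(f)$ for the statement that $f$ has a universally composable (UC) protocol, secure against efficient active adversaries, given ideal commitments.

Maji, Prabhakaran and Rosulek \cite{MPR10a} studied all statements of the form ``one finite functionality has a UC protocol given another.'' Every statement that they could classify was unconditionally true, unconditionally false, or equivalent to the existence of one-way functions or of oblivious transfer. They conjectured that the whole framework contains only a small finite number of distinct assumptions.

All of the statements $\UC(f)$ follow from oblivious transfer \cite{MPR10b}, so they are presumably all true. The standard way to tell such statements apart is a black-box or oracle separation \cite{IR89,RTV04}. The strongest separations that we know of in this setting are the following.

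\begin{theorem}[\cite{MMP14a,MMP14b}]\label{thm:mmp}
If $f$ is not decomposable, then there is no fully black-box construction of a semi-honest protocol for $f$ from one-way functions or from key agreement.
\end{theorem}

Theorem~\ref{thm:mmp} does not compare two undecomposable functions with each other. It is consistent with all of them defining a single assumption. There is even evidence for such a collapse: for some incomplete functions, any \emph{constant-round} protocol implies infinitely-often oblivious transfer \cite{LOZ18}.

In this paper, we show that relativizing proofs yield no implications beyond the obvious ones. Write $g\preceq f$ if $g$ has a statistically secure semi-honest protocol in which the parties may call a trusted evaluator of $f$.

\begin{theorem}[Classification]\label{thm:main}
Let $f$ and $g$ be finite functions.
\begin{enumerate}[(i)]
\item If $g\preceq f$, then $\SH(f)$ implies $\SH(g)$ relative to every oracle.
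\item If $g\not\preceq f$, then there is an oracle relative to which $\SH(f)$ and $\UC(f)$ both hold, while $\SH(g)$ and $\UC(g)$ both fail.
\end{enumerate}
Moreover, given the tables of $f$ and $g$, it is decidable whether $g\preceq f$.
\end{theorem}

Part (i) is the usual composition theorem, and the content lies in part (ii) and in decidability. To count the resulting assumptions, we need to know how rich the order $\preceq$ is. For $r\ge5$ and $x,y\in\Z_r$, let
\[
g_r(x,y)=\begin{cases}(A,x)&\text{if }y\in\{x,x+1\},\\(B,y)&\text{otherwise.}\end{cases}
\]
One can think of $g_r$ as a game in which the winner is announced and only the winner's hand is shown. For a finite set $I\subseteq\{5,6,\dots\}$, let $g_I$ evaluate the functions $g_r$ with $r\in I$ in parallel, on separate inputs.

\begin{theorem}[Independence]\label{thm:family}
We have $g_I\preceq g_J$ if and only if $I\subseteq J$.
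\end{theorem}

Together, the two theorems refute the relativized form of the conjecture.

\begin{corollary}
None of the assumptions $\UC(g_5),\UC(g_6),\dots$ implies another by a relativizing reduction. Ordered by relativizing implication, the assumptions $\SH(f)$ contain an infinite chain, an infinite antichain, and a copy of every finite partial order.
\end{corollary}

Fully black-box reductions relativize \cite{RTV04}, so they are ruled out as well. As with any oracle separation, we do not rule out non-relativizing proofs.

\paragraph{Techniques}
An oracle, unlike a trusted evaluator, answers one party at a time. If Bob could obtain $f(x,y)$ while keeping it from Alice, the oracle would provide more than $f$. Our oracle therefore releases the output only in exchange for a password, which the parties build together one bit at a time. Whenever one party is close enough to the end to finish by brute force, so is the other.

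To show that this oracle provides nothing else, we attach a public record to an arbitrary protocol. Either party can reconstruct the record from its own view. The record grows in three ways: by messages, by a limited number of evaluations of $f$, and by publishing likely oracle queries. When $g\not\preceq f$, there is a set of inputs on which none of the three can reveal anything without violating the privacy of $g$.

\subsection{Summary of Contributions}
\begin{enumerate}[(1)]
\item We give a decidable characterization of statistical semi-honest reducibility between finite functions, with no restriction on the protocols beyond polynomial time.
\item For every incomplete $f$, we construct an oracle relative to which the securely computable finite functions are exactly those that reduce to $f$.
\item We give an explicit infinite family of independent functions, and hence infinitely many pairwise separated assumptions in the framework of \cite{MPR10a}.
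\end{enumerate}

\subsection{Related Work}

\paragraph{Unconditional Reductions}
The characterization of \cite{Kus92,Bea89} was extended to statistical security in \cite{MPR09,KMR09}. This is the case of our criterion in which $f$ is constant. The paper \cite{MPR09} also gives an infinite hierarchy of functions under UC reductions against unbounded adversaries. Rosulek and Shirley \cite{RS18} characterize such reductions to incomplete functions, for a wide class of targets and for deterministic or logarithmic-round protocols. These works compare ideal functionalities and do not separate computational assumptions.

\paragraph{Ideal Evaluators and Protocols}
Lindell, Omri and Zarosim \cite{LOZ18} observed that a protocol for $f$ can be more useful than an ideal evaluator, because the parties do not learn the output simultaneously. Theorem~\ref{thm:main} shows that a relativizing reduction cannot exploit this when the protocol may have polynomially many rounds. Maji and Wang \cite{MW21} prove lower bounds for fair coin tossing given an ideal incomplete functionality and an oracle. Gertner et al.\ \cite{GKMRV00} separate oblivious transfer from key agreement.

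\paragraph{Techniques from Earlier Work}
Releasing a secret gradually goes back to work on fair exchange \cite{Blu83,EGL85}. Publishing likely queries to make two views nearly independent is due to Impagliazzo and Rudich \cite{IR89} and Barak and Mahmoody \cite{BM09}, and Lemma~\ref{lem:indep} adapts the latter's proof. The attack in which a party resamples its own view and patches the oracle is due to Mahmoody, Maji and Prabhakaran \cite{MMP14a}. Our treatment of non-uniform adversaries in Lemma~\ref{lem:hiding} is a standard multi-instance argument \cite{IK10,CGLQ20}.

\subsection{Paper Organization}
Section~\ref{sec:background} fixes definitions. Section~\ref{sec:reducibility} states the criterion for reducibility and derives Theorems~\ref{thm:main} and~\ref{thm:family} from a separation theorem. Section~\ref{sec:oracle} constructs the oracle and the protocol for $f$. Section~\ref{sec:attack} gives the attack on protocols for $g$.

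\section{Mathematical Background}\label{sec:background}

A \emph{finite function} is a map $f:X_f\times Y_f\to Z_f$ between finite sets that do not depend on the security parameter $\kappa$. Both parties receive the output. Logarithms have base $2$.

\paragraph{Semi-Honest Security}
Two distinct input pairs are \emph{neighbors} for $f$ if they agree in one coordinate and have the same value. A semi-honest protocol for $f$ is a pair of uniform probabilistic polynomial-time machines with two properties. First, both output $f(x,y)$ except with negligible probability. Second, on any two neighbors, the views of the party whose input they share are indistinguishable to polynomial-size circuits. For finite functions, this is equivalent to the definition by simulation. Relative to an oracle, all machines and circuits may query it.

In the definition of $g\preceq f$, indistinguishability is statistical, and either party may take either role in a call to $f$. The composition theorem \cite{Can00} relativizes, which gives Theorem~\ref{thm:main}(i).

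\paragraph{Universal Composability}
In $\UC(f)$ we use the model of \cite{Can01} with static corruptions, non-uniform environments, and a private authenticated channel. The ideal functionality reports when an input has arrived. A corrupted party receives the output first and may block its delivery.

Relative to every oracle, $\UC(f)$ implies $\SH(f)$. Indeed, semi-honest parties can implement a commitment by withholding the value until it is opened. Now let the environment run a corrupted Bob honestly on $y$. The simulator submits some $y'$ chosen independently of $x$, and correctness of Alice's output forces $f(x,y')=f(x,y)$ except with negligible probability. On neighbors $(x,y)$ and $(x',y)$, the simulator therefore receives the same value, so Bob's views are indistinguishable. The argument for Alice is the same.

\paragraph{Complete Functions and Cells}
We call $f$ \emph{complete} if $f(x,y)=f(x,y')=f(x',y)\ne f(x',y')$ for some $x,x',y,y'$.

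\begin{theorem}[\cite{Kil91,KKMO00}]\label{thm:kilian}
If $f$ is complete, then $g\preceq f$ for every finite function $g$.
\end{theorem}

If $f$ is incomplete, then each connected component of the bipartite graph $\{(x,y):f(x,y)=z\}$ is a complete bipartite graph, that is, a rectangle $S\times T$. We call these rectangles the \emph{cells} of $f$. Each party can identify the cell from its own input and the output. We may therefore assume that an incomplete function outputs the name of its cell.

\paragraph{Real Algebraic Geometry}
We use the following standard results \cite{BCR98}. It is decidable whether a semialgebraic set defined over $\mathbb Q$ is empty, and a nonempty one contains a point with algebraic coordinates. We also need the {\L}ojasiewicz inequality.

\begin{theorem}[{\cite[Corollary 2.6.7]{BCR98}}]\label{thm:loj}
Let $\varphi,\psi$ be nonnegative continuous semialgebraic functions on a compact semialgebraic set, and suppose that $\psi$ vanishes wherever $\varphi$ does. Then $\psi\le C\varphi^{\gamma}$ for some $C>0$ and $\gamma\in(0,1]$.
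\end{theorem}

\paragraph{Total Variation}
Distances between laws are total variation distances. Two elementary facts will be used repeatedly.
\begin{enumerate}[label=(T\arabic*)]
\item If two laws of a pair $(e,o)$ are at distance $d$, then their conditional laws of $o$ given $e$ are at expected distance at most $2d$, with $e$ drawn from either law. In particular, conditioning both on an event of probability $p$ under one of them leaves them at distance at most $2d/p$.
\item A law within distance $d$ of some product law is within $3d$ of the product of its own marginals.
\end{enumerate}

\section{Unconditional Reducibility}\label{sec:reducibility}

In this section, we identify the obstruction to $g\preceq f$ and show that it occurs for the functions $g_r$.

\subsection{Characterization via Stuck Rectangles}

Let $f$ be incomplete, and let $Q=X\times Y$ be a rectangle in the domain of $g$. Neighbors are taken with respect to $g$. The \emph{row graph} of $Q$ joins $x,x'\in X$ if $g(x,y)=g(x',y)$ for some $y\in Y$. The \emph{column graph} is defined symmetrically. For a family of distributions $D=(D_\omega)_{\omega\in Q}$, set
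\[
\spread(D)=\max_{\omega,\omega'\in Q}\TV(D_\omega,D_{\omega'}),\qquad
\leak(D)=\max_{\text{neighbors }\omega,\omega'\in Q}\TV(D_\omega,D_{\omega'}).
\]

An \emph{$f$-move} is a single call to $f$ on randomized inputs. Alice draws $\xi$ from a distribution $a_x$, Bob independently draws $\zeta$ from a distribution $b_y$, and both learn $f(\xi,\zeta)$, or $f(\zeta,\xi)$ if the roles are reversed. We identify the move with the family $D$ of laws of its outcome. We say that $Q$ is \emph{$f$-stuck} if:
\begin{itemize}
\item $g$ is not constant on $Q$,
\item the row and column graphs of $Q$ are connected, and
\item every $f$-move $D$ with $\leak(D)=0$ has $\spread(D)=0$.
\end{itemize}
The last condition says that a semialgebraic set defined over $\mathbb Q$ is empty, so being stuck is decidable.

Since cells are rectangles, every outcome $z$ of an $f$-move has probability of the form $D_{x,y}(z)=\varphi_z(x)\psi_z(y)$. The \emph{support} of $z$, meaning the set of inputs on which it can occur, is thus a rectangle. Call $z$ \emph{whole} if its support is $Q$. If both graphs are connected and $\leak(D)=0$, then $\varphi_z$ and $\psi_z$ are constant for each whole $z$. This gives the following observation.
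\begin{itemize}
\item[$(*)$] If both graphs are connected, $\leak(D)=0$ and $\spread(D)>0$, then the probability of an outcome that is not whole is positive, and is the same on all inputs.
\end{itemize}

\begin{lemma}\label{lem:positive}
If $f$ is incomplete and $g$ has no $f$-stuck rectangle, then $g\preceq f$.
\end{lemma}

\begin{proof}
The parties maintain a rectangle $Q$ containing their inputs, initially the whole domain. They stop when $g$ is constant on $Q$. If the row or column graph is disconnected, the corresponding party announces the component of its input, and $Q$ shrinks. Otherwise, they perform a fixed $f$-move on $Q$ with zero leak and positive spread, and replace $Q$ by the support of the outcome. By $(*)$, each step shrinks $Q$ with probability at least a positive constant. So $\kappa$ steps suffice except with probability $2^{-\Omega(\kappa)}$.

By induction on the steps, each transcript has the same probability on any two neighbors. Since cells are rectangles, the law of a party's coins given its input and the transcript does not depend on the other input. Hence the protocol is perfectly private. Finally, the finitely many moves can be chosen with algebraic probabilities, which can be sampled in polynomial time with error $2^{-\kappa}$.
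\end{proof}

Sections~\ref{sec:oracle} and~\ref{sec:attack} prove the following strong converse.

\begin{theorem}[Separation]\label{thm:sep}
For every incomplete $f$, there is an oracle relative to which $\UC(f)$ holds, and $\SH(g)$ fails for every $g$ that has an $f$-stuck rectangle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $g\not\preceq f$. By Theorem~\ref{thm:kilian} and Lemma~\ref{lem:positive}, $f$ is incomplete and $g$ has an $f$-stuck rectangle. Theorem~\ref{thm:sep} then gives part (ii), since $\UC$ implies $\SH$. Conversely, if $f$ is incomplete and $g$ has an $f$-stuck rectangle, then Theorem~\ref{thm:sep} and part (i) show that $g\not\preceq f$. Thus $g\preceq f$ if and only if $f$ is complete or $g$ has no $f$-stuck rectangle, which is decidable.
\end{proof}

\subsection{An Independent Family}

The cells of $g_r$ are the \emph{row cells} $\{x\}\times\{x,x+1\}$ and the \emph{column cells} $(\Z_r\setminus\{y-1,y\})\times\{y\}$. Thus $g_r$ is incomplete, and the row and column graphs of its domain are connected. We first show that its cells cannot be merged into intermediate rectangles.

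\begin{lemma}\label{lem:rigid}
A rectangle $S\times T$ that is a union of at least two cells of $g_r$ equals $\Z_r\times\Z_r$.
\end{lemma}

\begin{proof}
We have $|T|\ge2$. The rectangle contains a column cell, since if it contains the row cells of $x\ne x'$, then $T\not\subseteq\{x,x+1\}$. Hence $|S|\ge r-2\ge3$. So the rectangle meets, and therefore contains, the column cell of every $y\in T$.

It follows that $x\notin S$ forces $T=\{x,x+1\}$. In that case $x+1\in S$, and the row cell of $x+1$ puts $x+2$ in $T$, a contradiction. Thus $S=\Z_r$. Now $y\in T$ implies $y+1\in T$, by the row cell of $y$.
\end{proof}

\begin{lemma}\label{lem:stuck}
If $r,s\ge5$ and $r\ne s$, then the domain of $g_r$ is $g_s$-stuck.
\end{lemma}

\begin{proof}
Suppose that some $g_s$-move has zero leak and positive spread. Index the rows of the table of $g_s$ by Alice's symbols $\xi$ and the columns by Bob's symbols $\zeta$, transposing it if the roles are reversed. Each cell lies in a single row or a single column. Say that $\xi$ \emph{beats} $\zeta$ if the cell of $(\xi,\zeta)$ lies in row $\xi$.

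Let $A_\xi=\{x:a_x(\xi)>0\}$ and $B_\zeta=\{y:b_y(\zeta)>0\}$. The outcome with cell $S\times T$ has support $(\bigcup_{\xi\in S}A_\xi)\times(\bigcup_{\zeta\in T}B_\zeta)$. As the leak is zero, this is a union of cells of $g_r$. By Lemma~\ref{lem:rigid}, it is empty, a single cell, or everything. In particular, an outcome is whole if its support has $r$ rows or $r$ columns.

We claim that each nonempty $A_\xi$ is a singleton or $\Z_r$. Suppose instead that $A_\xi\ne\Z_r$ contains $x\ne x'$. Put $y=x$, and take any $\zeta$ with $y\in B_\zeta$. The support of the outcome at $(\xi,\zeta)$ contains $(x,y)$ and $(x',y)$, which lie in different cells of $g_r$. So this outcome is whole. Its cell cannot lie in row $\xi$, so it lies in column $\zeta$, and $B_\zeta=\Z_r$. This holds for every $\zeta$ that Bob can draw on input $y$. Hence every possible outcome on $(x,y)$ is whole, contrary to $(*)$. The same argument applies to $B_\zeta$: given $y\ne y'$ in $B_\zeta$, choose $x$ with $(x,y)$ in a column cell.

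By the claim and $(*)$, every $x$ has a symbol $\xi(x)$ with $A_{\xi(x)}=\{x\}$, and every $y$ has a symbol $\zeta(y)$ with $B_{\zeta(y)}=\{y\}$. Both maps are injective. The support of the outcome at $(\xi(x),\zeta(y))$ contains the $g_r$-cell of $(x,y)$. This support lies in row $x$ if $\xi(x)$ beats $\zeta(y)$, and in column $y$ otherwise. Therefore
\[
\xi(x)\text{ beats }\zeta(y)\iff y\in\{x,x+1\}.
\]
With the usual roles, the pairs in which Alice's symbol wins form a cycle of length $2s$, and we have found a cycle of length $2r$ inside it. With the roles reversed, each of Alice's symbols fails to beat only two of Bob's, whereas $\xi(x)$ fails to beat at least $r-2\ge3$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
If $I\subseteq J$, then $g_I\preceq g_J$ by fixing the unused inputs. For the converse, we claim that a rectangle stuck for both $f$ and $f'$ is stuck for their parallel evaluation. Consider a move of the latter with zero leak. Its first coordinate is an $f$-move with zero leak, so the law of that coordinate does not depend on the input. Conditioning on its value keeps the parties' symbols independent, because cells are rectangles. The second coordinate then forms an $f'$-move with zero leak, whose law also does not depend on the input. This proves the claim.

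Now let $r\in I\setminus J$. Fixing all other inputs of $g_I$ gives a rectangle on which it is a copy of $g_r$. By Lemma~\ref{lem:stuck} and the claim, this rectangle is $g_J$-stuck. Since $g_J$ is incomplete, $g_I\not\preceq g_J$.
\end{proof}

\section{Construction of the Oracle}\label{sec:oracle}

In this section, we define a random oracle for a given incomplete $f$ and show that $\UC(f)$ holds relative to it with probability $1$. By duplicating inputs, we may assume that $X_f=Y_f=\Z_m$, where $m$ is a power of two.

\subsection{The Oracle and the Protocol}

The oracle has a \emph{level} for each $n\ge1$. A \emph{key} at level $n$ is a tuple $k=(\sigma,x,v,\rho)$, consisting of a side $\sigma\in\{A,B\}$, an input $x\in\Z_m$, a mask $v\in\Z_m^n$, and a salt $\rho\in\{0,1\}^n$. Let $\ell=O(n)$ be $n$ plus twice the logarithm of the number of keys. A \emph{header} $u$ specifies, for each side $\sigma$, a triple
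\[
(a_\sigma,c_\sigma,d_\sigma)\in\{0,1\}^\ell\times\{0,1\}^n\times\Z_m^n.
\]
A \emph{ticket} is a pair $(u,p)$ with $p\in\{0,1\}^{2n}$. The odd positions of $p$ belong to side $A$ and the even positions to side $B$.

The function $H$ assigns an independent uniform bit to each of the following \emph{entries}.
\begin{itemize}
\item The \emph{handle entries} $(k,i)$ for $1\le i\le\ell$. Their values form the \emph{handle} $h(k)\in\{0,1\}^\ell$.
\item The \emph{path entries} $(k,u,p')$ for bit strings $p'$ of length less than $2n$. For fixed $k$ and $u$, these form the \emph{table} $(k,u)$.
\end{itemize}
Level $n$ is \emph{injective} if its keys have distinct handles. This fails with probability at most $2^{-n}$.

For $k=(\sigma,x,v,\rho)$, the table $(k,u)$ \emph{signs} the ticket $(u,p)$ on side $\sigma$ if
\[
h(k)=a_\sigma,\qquad d_\sigma=v+xc_\sigma,\qquad p_i=H(k,u,p_{<i})\ \text{ for every position $i$ of side $\sigma$}.
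\]
On a ticket $w$, the function $\Ev$ reports for each side whether some table signs $w$ on that side. If both sides are signed, it also returns $f(x,y)$, where $x$ and $y$ are the inputs of the lexicographically first signing keys of sides $A$ and $B$. Our oracle consists of $H$, $\Ev$, and a $\mathsf{PSPACE}$-complete language.

The protocol for $f$ uses level $n=\kappa$. Each step begins after the previous one has ended.
\begin{enumerate}[(1)]
\item Each party samples a key with its own side and input $x$, and with uniform $v$ and $\rho$. It commits separately to $v_i$ and to $v_i+x$ for every $i\le n$.
\item The parties exchange their handles $a_A$ and $a_B$.
\item Each party $\sigma$ receives a uniform challenge $c_\sigma$ from the other, and opens the commitments to the coordinates of $d_\sigma=v+xc_\sigma$. This fixes a header $u$.
\item For $i=1,\dots,2n$, the owner of position $i$ sends $p_i=H(k,u,p_{<i})$, using its own key $k$.
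\item Each party queries $\Ev(u,p)$ and outputs the returned value of $f$, or aborts if there is none.
\end{enumerate}
The protocol is correct whenever level $n$ is injective. The commitments and challenges form a standard cut-and-choose test, and are needed only against active adversaries.

\subsection{Security of the Protocol}

We treat a corrupted Bob, as the other case is symmetric. Fix $x_0,x_1\in\Z_m$, and consider the following game with a hidden bit $b$. A challenger samples $k=(A,x_b,v,\rho)$ and sends $h(k)$. It receives $c_A$ and returns $d_A=v+x_bc_A$. The adversary supplies the other half of the header $u$, and the two build a path as in step (4). The adversary may query the oracle throughout, and may stop at any time with a bit.

The \emph{effective input} $y$ is the input of the side-$B$ key with handle $a_B$, provided that $u$ was fixed and that this key exists and satisfies the equation for $d_B$. Otherwise $y=\bot$. The game outputs $0$ if $y\ne\bot$ and $f(x_0,y)\ne f(x_1,y)$. Otherwise it outputs the adversary's bit.

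\begin{lemma}\label{lem:hiding}
With probability $1$ over $H$, the following holds for all large $n$. Level $n$ is injective, and for all $x_0,x_1$ and all adversary circuits of size at most $T=2^{n/10}$, the probabilities that the game outputs $1$ for $b=0$ and for $b=1$ differ by at most $2/T$.
\end{lemma}

\begin{proof}
Condition on the other levels and on injectivity of level $n$. Extend $h$ to a uniformly random bijection from a superset of the keys onto $\{0,1\}^\ell$. A \emph{lookup} evaluates this bijection or its inverse at one point, or reads one path entry. Each query at level $n$ can be answered with $O(n)$ lookups, and $y$ can be found with one.

Fix $x_0,x_1$ and an adversary. Play the game $K=\lceil2^{n/2}\rceil$ times with fresh coins and uniform hidden bits, sampling lookups lazily. Consider one play, conditioned on all earlier plays and their lookups.

We compare this play with a decoy. In the decoy, the challenger uses a uniformly random unused string $a$ as its handle, a uniform $d_A$, and a fresh random function $F$ of $(u,p')$ for its path bits. The string $a$ is reserved as a handle of side $A$. An $\Ev$-query with $a_A=a$ is reported as signed on side $A$ exactly when the game's header $u$ is already fixed, the query has header $u$, and its side-$A$ bits agree with $F$. In that case $x_b$ is used as the input.

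The bit $b$ enters the decoy only through answers $f(x_b,y)$ given after $y$ is determined. So the decoy's output is independent of $b$. The real play can be coupled to agree with the decoy unless one of the following happens in the decoy.
\begin{itemize}
\item A key with the challenger's salt $\rho$ occurs in some other lookup, past or present. The decoy does not use $\rho$, so this has probability $O(KnT2^{-n})$.
\item An $\Ev$-query with $a_A=a$ agrees with $F$ on side $A$, although it was made before $u$ was fixed or has a header other than $u$. The relevant values of $F$ are unread at that time, so this has probability at most $T2^{-n}$.
\end{itemize}
Indeed, outside these events the real play uses $v$ only to compute $d_A$, which is then uniform.

For large $n$, each play therefore outputs $b$ with conditional probability within $1/(2T)$ of $1/2$. Let $\pi(H)$ be the probability that a single play outputs $b$. Then $\E\,\pi(H)^K\le(\frac12+\frac1{2T})^K$, and Markov's inequality gives
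\[
\Pr\bigl[\pi(H)\ge\tfrac12+\tfrac1T\bigr]\le e^{-K/(3T)}.
\]
The same holds for $1-\pi(H)$. A union bound over $x_0,x_1$ and the $2^{O(T\log T)}$ circuits, followed by the Borel--Cantelli lemma, completes the proof.
\end{proof}

\begin{theorem}\label{thm:uc}
With probability $1$ over $H$, the statement $\UC(f)$ holds relative to the oracle.
\end{theorem}

\begin{proof}
If nobody is corrupted, correctness and the private channel suffice. Suppose that Bob is corrupted. The simulator issues receipts for Alice's commitments and reads Bob's $n$ committed pairs. Let $y^*$ be the most frequent difference within these pairs. The simulator submits $y^*$, receives $z=f(x,y^*)$, and picks $\tilde x$ with $f(\tilde x,y^*)=z$. It then runs Alice honestly on $\tilde x$, opening her commitments accordingly. It allows delivery of $z$ if and only if this copy of Alice produces an output.

In both the real and the simulated execution, Bob's effective input lies in $\{y^*,\bot\}$ except with probability $2^{-n/2}$. To see this, suppose that the key behind his handle has mask $v$ and input $y\ne y^*$. At least $n/2$ committed pairs then differ from $(v_i,v_i+y)$. For each of them, the challenge opens a differing value with probability at least $1/2$, independently.

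Fix the environment's coins. This fixes $x$, $y^*$ and $\tilde x$, which are determined before Alice's key affects anything that the environment sees. Build an adversary for the game with $(x_0,x_1)=(x,\tilde x)$ as follows. It runs the environment, emulates the commitments and Alice's challenge, and reports Alice's output as $z$ exactly when the final $\Ev$-query returns a value. Whenever the effective input is $y^*$ or $\bot$, the cases $b=0$ and $b=1$ reproduce the real and the simulated execution, respectively. By Lemma~\ref{lem:hiding}, the environment has advantage $2^{-\Omega(n)}$.
\end{proof}

\section{Impossibility on a Stuck Rectangle}\label{sec:attack}

In this section, we complete the proof of Theorem~\ref{thm:sep}. Let $Q=X\times Y$ be an $f$-stuck rectangle of $g$, and let $\Pi$ be any polynomial-time oracle protocol with inputs in $Q$. We let Alice announce her output at the end. If $\Pi$ is a secure protocol for $g$, then it remains so, since neighbors have the same value.

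Fix $\kappa$. By padding, we may assume that $\Pi$ follows a fixed schedule of $N=\mathrm{poly}(\kappa)$ steps. In each step, a designated party either sends a symbol from a fixed finite alphabet or makes one query of length at most $N$ to $H$ or $\Ev$. Coins are sampled in advance, and $\mathsf{PSPACE}$ queries count as local computation.

Let $R=2N$, and let $M=O(N^3)$ be the bound on touched items given below. For an accuracy $\eta\in(0,1/4)$ to be chosen later, set
\[
\eps=\frac{\eta}{RM},\qquad L=\Bigl\lceil\frac{M}{\eps\eta}\Bigr\rceil,\qquad t=\Bigl\lceil\log\frac N\eta\Bigr\rceil,\qquad n_0=t+\Bigl\lceil\log\frac L\eta\Bigr\rceil.
\]
We will have $\eta=1/\mathrm{poly}(\kappa)$, so an attacker can read all $2^{O(n_0)}$ entries at levels below $n_0$. We condition on these levels and treat queries to them as local computation. From now on, all levels are at least $n_0$, and constants in $O(\cdot)$ depend only on $f$ and $g$.

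\subsection{The Augmented Execution}

We first define a version of $\Pi$ that never queries $\Ev$ and instead maintains a public \emph{record}.

The \emph{stem} of a ticket $(u,p)$ at level $n$ is $(u,p_{\le2n-2t})$. The $4^t$ tickets with a given stem are its \emph{completions}. A path entry $(k,u,p')$ lies \emph{below} this stem if $p_{\le2n-2t}$ is a prefix of $p'$. An \emph{item} is an entry, a table or a stem. Items may be \emph{touched} by a party, and they may become \emph{public}. The record lists all public items and the values of all public entries.

The execution starts from an \emph{initial condition} $P$. This is a finite set of tables and of entries with values, which includes the table of each of its path entries and the handle entries of the key of each of its tables. These items are initially public, and $H$ is uniform subject to $P$. Unless stated otherwise, the input is uniform on $Q$.

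A party's \emph{view} consists of its input, its coins, and the entries that it has read, with their values. Two views \emph{collide} if they have touched a common item that is not currently public. There are $R$ rounds, each consisting of a move followed by a cleaning phase. The record marks the end of each.

\paragraph{Moves}
If a header is \emph{pending}, as defined below, the move evaluates the first such header. Otherwise, the move performs the next step of $\Pi$, if any remains.
\begin{itemize}
\item A message is appended to the record.
\item On an $H$-query, the party reads the entry. If it is a path entry with key $k$, the party also reads the handle entries of $k$.
\item On an $\Ev$-query $(u,p)$ whose stem is public, the party takes the answer from the record. If the stem is not public, the party touches it. The party then reads the entries along $p$ in every table with header $u$ that it has touched, and answers as if these were the only tables.
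\end{itemize}
During a move, a party touches each entry that it reads. For a path entry, it also touches the table and the stem above the entry, if there is one. At most $N$ tables are touched in total, and each party touches at most $M=O(N^3)$ items. The items that a party touches in a move are determined by the record and its view before the move.

\paragraph{Cleaning}
Let $G_e$ be the law of the two views, given that the current record is $e$ and that they do not currently collide. A non-public item is \emph{heavy} if, under $G_e$, some party has touched it with probability at least $\eps$. The cleaning phase repeatedly \emph{chooses} the first heavy item and makes it public. It stops when no item is heavy, when $G_e$ is undefined, or when $L$ items have been chosen in the entire execution. Publication follows three rules.
\begin{enumerate}[(1)]
\item Publishing a path entry publishes its table. Publishing a table publishes the handle entries of its key.
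\item Whenever a table and a stem with the same header are both public, the entries of the table along all completions of the stem are published.
\item When a stem is published, each party privately reads the corresponding entries in every non-public table with that header that it has touched. These \emph{extra reads} touch no new items. For each completion $w$ and each side, three bits are then appended to the record. They say whether $w$ is signed on that side by a public table, by a non-public table touched by Alice, and by a non-public table touched by Bob.
\end{enumerate}

\paragraph{Evaluation}
The record regards a side of $w$ as signed if any of its three bits is $1$. Suppose that both sides are signed. For each side, select the first of the three sources that reports a signature, and the first signing table from that source. If both selected tables are public, the value of $f$ on their inputs is determined by the record. Otherwise the header becomes pending, unless it has been pending before. The move that evaluates it appends the value of $f$ on the two selected inputs, and this value serves for all such tickets with that header.

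An evaluation is thus either a message computed by one party, or a call to $f$ with one input from each party. The record determines which of these it is and who plays which role. A pending header belongs to a touched table, so there are at most $N$ evaluations. Hence $R$ rounds suffice to finish $\Pi$.

\subsection{Near-Independence of the Views}

Let $e_0,e_1,\dots,e_{2R}$ be the successive records, where $e_i$ follows a move for odd $i$ and a cleaning phase for even $i>0$. Given such a record $e$, let $\alpha_e$ and $\beta_e$ be the conditional laws of the views $V_A$ and $V_B$ at that time. Set
\[
\Delta(e)=\TV\bigl(\mathrm{Law}(V_A,V_B\mid e),\,\alpha_e\otimes\beta_e\bigr)+\Pr[V_A,V_B\text{ collide}\mid e].
\]
The execution \emph{fails} if the views ever collide or if $L$ items are chosen.

\begin{lemma}\label{lem:indep}
For every $P$, the execution fails with probability at most $6\eta$, and $\E\,\Delta(e_i)=O(\eta)$ for every $i$.
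\end{lemma}

The proof follows \cite{BM09}. The extra reads may far outnumber $1/\eps$, but they do no harm because they stay inside tables that are already touched.

\begin{proof}
An entry obtained by an extra read lies in a table that the party has touched. By rule (2), the entry becomes public as soon as that table does. Hence views that do not collide share no non-public entry.

Fix a record $e$. Consistency with $e$ is a separate condition on each view. For evaluations, this holds because the cells of $f$ are rectangles. A consistent non-colliding pair occurs together with $e$ with probability proportional to $2^{-j_A-j_B}$, where $j_A$ and $j_B$ count the non-public entries in the two views. So $G_e$ is a product law $\alpha\otimes\beta$ conditioned on not colliding. We may take $\alpha$ and $\beta$ to be supported on views of positive probability under $G_e$.

Call $e$ \emph{quiet} if $G_e$ is defined and no item is heavy. Suppose that $e$ is quiet, and put $\theta=M\eps=\eta/R$. For a view $V$ in the support of $\alpha$ or $\beta$, let $d(V)>0$ be the probability that it does not collide with a sample from the other law. Choose $V$ with the smallest value $d_0=d(V)$, and assume by symmetry that it is a view of Alice. Let
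\[
W=\sum_{V'}\beta(V')d(V'),\qquad C=\sum_{V'\text{ colliding with }V}\beta(V')d(V').
\]
Then $C/W$ is the $G_e$-probability that Bob's view collides with $V$, which is at most $\theta$. Also $C\ge(1-d_0)d_0$ and $W-C\le d_0$. Therefore
\[
(1-d_0)d_0\le C\le\frac{\theta}{1-\theta}(W-C)\le2\theta d_0,
\]
and so $d_0\ge1-2\theta$. It follows that $G_e$ is within $2\theta$ of $\alpha\otimes\beta$. It also follows that each non-public item is touched with probability at most $2\eps$ under $\alpha$, and likewise under $\beta$. Starting from $G_e$, the next move thus creates a collision with probability at most $2M\eps+2\theta=4\theta$.

Until failure, each round starts from a quiet record and non-colliding views. So the first failure is a collision with probability at most $4R\theta=4\eta$. Next, given the record and the absence of a current collision, a chosen item has been touched with probability at least $\eps$. The chosen items are distinct, and at most $2M$ items are ever touched. Hence the expected number of choices made without a current collision is at most $2M/\eps$. By Markov's inequality, the first failure is of the second kind with probability at most $2\eta$.

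For even $i$, the record $e_i$ is quiet except with probability $6\eta$. Given a quiet record $e$, the views are within $2\theta+\Pr[\text{collision}\mid e]$ of a product law. The bound on $\E\,\Delta(e_i)$ follows from (T2).

For odd $i$, start from the previous record $e$ with independent views drawn from $\alpha_e$ and $\beta_e$. Perform the move, answering a party's new non-public reads with fresh coins. The views remain independent given the new record, since each outcome of a message or an evaluation is a product event. In the actual execution, those reads are also fresh unless a collision occurs. So the two joint laws of the record and views are within $O(\eta)$, and (T1) and (T2) give the bound.
\end{proof}

\subsection{Tests for Correctness and Privacy}

Let $\mu_e$ be the conditional law of the input given the record $e$. Call $e$ \emph{balanced} if $\mu_e(\omega)\ge1/(2|Q|)$ for all $\omega\in Q$, and write $\bal(e)$ for the indicator of this event.

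At a balanced record $e=e_i$ with $i$ odd, Alice can \emph{replay} the coming cleaning phase with a substitute input $x^*\in X$. She samples a substitute view $V$ from $\alpha_e(\cdot\mid x^*)$ and defines a patched function $H'$. It agrees with $V$ on the entries of $V$, takes fresh random values on the other non-public entries of $V_A$, and agrees with $H$ elsewhere. The replay is the cleaning phase run on $(e,V,V_B)$ with $H'$. For now, Bob supplies his own bits under rule (3), and Lemma~\ref{lem:real} will remove the need for his help. Replays by Bob are symmetric.

We consider the following \emph{tests}, each of which has a payoff in $[-1,1]$.
\begin{itemize}
\item The \emph{error test} runs the execution to the end on a uniform input. It pays $1$ if the announced output is wrong and $0$ otherwise.
\item A \emph{distinguishing test} specifies neighbors $\omega_0,\omega_1\in Q$ and an index $i$. Its \emph{observer} is the party whose input they share. The execution is run on $\omega_b$, for a uniform bit $b$, and is stopped at $e_i$. The observation is $e_i$. For odd $i$, the test may also specify a substitute input, in which case the observation includes the record of the observer's replay whenever $e_i$ is balanced. The test guesses $b$ from the observation by maximum likelihood, and pays $1$ if it is right and $-1$ otherwise.
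\end{itemize}
The expected payoff of a distinguishing test is the distance between the two laws of its observation.

\begin{lemma}\label{lem:test}
There are constants $c_0,\gamma>0$ such that the following holds with $\delta=c_0R^{-1/\gamma}$. If $\eta\le\delta$, then for every $P$ some test has expected payoff at least $\delta$.
\end{lemma}

It is important that $\delta$ depends on the number of rounds alone, and not on $P$ or on the length of the cleaning phases. This lets us choose $\eta$ after $\delta$.

\begin{proof}
Since $Q$ is stuck, Theorem~\ref{thm:loj} applies to $\leak$ and $\spread$ as functions of the distributions $a_x,b_y$. It gives $\gamma\in(0,1]$ such that every $f$-move $D$ on $Q$ satisfies
\begin{equation}\label{eq:loj}
\spread(D)=O\bigl(\leak(D)^\gamma\bigr).
\end{equation}
By connectivity of the two graphs, \eqref{eq:loj} also holds for families that depend only on $x$ or only on $y$.

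Let $\lambda$ be the largest expected payoff of a test. Let $D^e_\omega$ be the law of $e_{i+1}$ given $e_i=e$ and input $\omega$. We claim that for every $i<2R$,
\begin{equation}\label{eq:step}
\E\bigl[\bal(e_i)\spread(D^{e_i})\bigr]=O\bigl((\lambda+\eta)^\gamma\bigr).
\end{equation}

We use two consequences of (T1). First, given a balanced $e$ and an input $(x,y)$, the views are within $O(\Delta(e))$ of $\alpha_e(\cdot\mid x)\otimes\beta_e(\cdot\mid y)$, and they collide with probability $O(\Delta(e))$. Second, suppose that a distinguishing test observes $(e_i,o)$, and let $K^e_\omega$ be the law of $o$ given $e_i=e$ and input $\omega$. A balanced record is at most twice as likely on a uniform input as on $\omega_0$, so
\begin{equation}\label{eq:obs}
\E\bigl[\bal(e_i)\,\TV(K^{e_i}_{\omega_0},K^{e_i}_{\omega_1})\bigr]\le4\lambda.
\end{equation}

Suppose that $i$ is even, so that a move comes next. Queries and empty moves add nothing to the record except a marker. For a message or an evaluation at a balanced $e$, replace the views by independent ones as above. This changes each $D^e_\omega$ by $O(\Delta(e))$ and produces a family satisfying \eqref{eq:loj}. Hence
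\[
\spread(D^e)=O\bigl((\leak(D^e)+\Delta(e))^\gamma\bigr).
\]
Applying \eqref{eq:obs} to the tests that observe $e_{i+1}$ gives $\E[\bal(e_i)\leak(D^{e_i})]=O(\lambda)$. Now \eqref{eq:step} follows from Lemma~\ref{lem:indep} and Jensen's inequality.

Suppose that $i$ is odd, so that a cleaning phase comes next. Consider Alice's replay with substitute $x^*$, at a balanced $e$ and on input $(x,y)$. The pair $(V,V_B)$ is within $O(\Delta(e))$ of $\alpha_e(\cdot\mid x^*)\otimes\beta_e(\cdot\mid y)$. It is therefore within $O(\Delta(e))$ of the true law of the views given $e$ and $(x^*,y)$. In particular, except with probability $O(\Delta(e))$, the view $V_B$ collides with neither $V_A$ nor $V$.

Condition on three such views. Then $H'$ agrees with $e$, $V$ and $V_B$, and is uniform elsewhere. This is exactly the law of the oracle in an execution whose state is $(e,V,V_B)$. So the law of the replay's record is within $O(\Delta(e))$ of $D^e_{x^*,y}$. If $(x,y)$ and $(x,y')$ are neighbors, \eqref{eq:obs} gives
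\[
\E\bigl[\bal(e_i)\,\TV(D^{e_i}_{x^*,y},D^{e_i}_{x^*,y'})\bigr]=O(\lambda+\eta)\qquad\text{for every }x^*\in X.
\]
As the column graph is connected, this bound extends to all $y,y'\in Y$. Bob's replays give the same bound for changes of the first coordinate. This proves \eqref{eq:step}.

To conclude, note that $\mu_{e_0}$ is uniform. At a balanced $e$, Bayes' rule gives
\[
\E\bigl[\|\mu_{e_{i+1}}-\mu_{e}\|_1\bigm|e_i=e\bigr]
=\sum_\omega\mu_e(\omega)\Bigl\|D^e_\omega-\sum_{\omega'}\mu_e(\omega')D^e_{\omega'}\Bigr\|_1\le2\spread(D^e).
\]
Reaching an unbalanced record requires total movement at least $1/(2|Q|)$ in steps that start from balanced records. By \eqref{eq:step} and Markov's inequality, this has probability $O(R(\lambda+\eta)^\gamma)$.

If instead $e_{2R}$ is balanced, then the announced output is wrong with conditional probability at least $1/(2|Q|)$, because $g$ is not constant on $Q$. By the error test, this case has probability at most $2|Q|\lambda$. Adding the two cases gives $1=O(R(\lambda+\eta)^\gamma)$. Thus $\lambda+\eta\ge2\delta$ for a suitable $c_0$.
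\end{proof}

\subsection{Running the Tests on the Real Protocol}

The quantities used above can be computed in polynomial space from $P$, the small levels, and the record. Indeed, the probability of a record together with given views can be computed by treating the choices listed in the record as given. One can then check, prefix by prefix, that these choices follow the cleaning rule. The $\mathsf{PSPACE}$ oracle therefore lets us find heavy items, recognize balanced records, compute guesses, and select the best test in polynomial time. It also lets us sample substitute views with error $2^{-\kappa}$. This error changes all probabilities below by $2^{-\Omega(\kappa)}$, and we suppress it.

Call a random initial condition $P$ \emph{admissible} if it is produced by an algorithm that reads entries of $H$, using its own independent coins, and its entries are exactly those that were read. Given the history of that algorithm, $H$ is uniform subject to $P$.

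\begin{lemma}\label{lem:real}
Let $P$ be admissible and of polynomial size, and let a test be chosen as a function of $P$. The test has a real version, which is applied to an actual execution of $\Pi$. For a distinguishing test, it computes its guess in polynomial time from the observer's view and the oracle. When the two versions use the same $H$ and the same coins, their payoffs differ with probability $O(\eta)$.
\end{lemma}

\begin{proof}
The real error test checks the announced output. For a distinguishing test, suppose that the observer is Alice. She can compute every part of the record, and of a replay, from her view and from $H$, with two exceptions. The first is the result of an evaluation, which she obtains by querying $\Ev$ on the ticket that made the header pending. The second is Bob's bit for a ticket $w$ and side $\sigma$ under rule (3). She sets it to $1$ exactly when:
\begin{itemize}
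\item $\Ev(w)$ reports that side $\sigma$ is signed, and
\item no table that is currently public, or touched by her real or substitute view, signs $w$ on side $\sigma$ under the actual $H$.
\end{itemize}

We exclude four events, each of probability $O(\eta)$.
\begin{enumerate}[(a)]
\item \emph{Some level $n\ge n_0$ is not injective.} This has probability at most $2^{1-n_0}$. In (b) and (c) we condition on injective handles, so that each ticket has at most one candidate table per side.

\item \emph{In the actual execution, a queried ticket is signed by a table in which neither party has yet made an $H$-query below the ticket's stem.} Fix the input, and modify $\Ev$ to report a side as unsigned whenever its candidate table has had no such query. The modified execution agrees with the actual one until this event first occurs. In the modified execution, the candidate's $t$ relevant entries below the stem are unread at the time of the query. So the probability is at most $2N2^{-t}$ for each of the $|Q|$ inputs.

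\item \emph{When a stem is published, in the augmented execution or in the replay, one of its completions is signed under $H$ by a table that is not public and is not touched by $V_A$, $V_B$ or the substitute view.} No path entry of such a table has been read at that time, including during the generation of $P$. The stem fixes at least $n_0-t$ bits of each side, and at most $2L$ stems are published. So the probability is at most $4L2^{-(n_0-t)}$.

\item \emph{The augmented execution fails, or the substitute view collides with the other party's view.} This has probability $O(\eta)$ by Lemma~\ref{lem:indep} and the analysis of replays in Lemma~\ref{lem:test}. Fixing the input costs a factor of at most $|Q|$.
\end{enumerate}

Assume that none of these events occurs. We show by induction on the steps that the augmented execution answers every $\Ev$-query correctly, and hence agrees with the actual execution.

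Suppose first that the stem is public. By (c), the bits recorded at its publication account for every signature. Any necessary evaluation has taken place, since evaluations have priority, and by (a) its value is correct. Suppose next that the stem is not public. Any signature that the querying party finds is genuine. Conversely, if a table signs the ticket, then by (b) some party has queried it below the stem, and so has touched both the table and the stem. By (d), this was the querying party, which therefore finds the signature.

It remains to check Alice's rule for Bob's bits. A non-public table touched by Bob is touched by neither of her views, by (d). In a replay, $H'$ therefore agrees with $H$ on this table. It also agrees with $H$ on the handle entries of its key, which Bob has read. If the table signs $w$, then by (a) it is the only signer on that side, and Alice's rule gives $1$. Conversely, if her rule gives $1$, then by (c) the signer is a non-public table touched by Bob. Thus she reconstructs the observation exactly.
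\end{proof}

\subsection{Fixing the Oracle}

Lemmas~\ref{lem:test} and~\ref{lem:real} give an attack with inverse-polynomial advantage on average over $H$. This is not yet enough, since the advantage could come from a small set of oracles that changes with $\kappa$. We avoid this by letting the attacker first run a random number of tests on its own.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take $\delta$ from Lemma~\ref{lem:test}, and set $\eta=\delta/\kappa^3$ and $K=\lceil\kappa/\delta^2\rceil$. Let $P_0$ be empty. Given $P_j$, run the best test for $P_j$ on the augmented execution with fresh coins, and call its payoff $U_j$. Form $P_{j+1}$ by adding all entries of $H$ that were read and the tables of these entries, and then reading and adding the handle entries of their keys.

Each $P_j$ is admissible. Each test adds $O(L+N)$ tables, publishes at most $2L$ stems, and reads polynomially many entries for each pair of a table and a stem. So an attacker, playing both parties itself, can generate $P_0,\dots,P_{K-1}$ in polynomial time.

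By Lemma~\ref{lem:test}, each $U_j$ has conditional expectation at least $\delta$ given the past. Let $\bar U$ be the average of $U_0,\dots,U_{K-1}$. The Azuma--Hoeffding inequality gives
\[
\Pr[\bar U<\delta/2]\le e^{-K\delta^2/8}\le e^{-\kappa/8}.
\]
By Markov's inequality, for large $\kappa$ we have $\E[\bar U\mid H]\ge\delta/2-2e^{-\kappa/16}\ge\delta/3$, except with probability $e^{-\kappa/16}$ over $H$.

Now choose $j$ uniformly, generate $P_j$, and apply the real version of its best test. By Lemma~\ref{lem:real}, the payoff differs from $U_j$ with probability $O(\eta)$. Except with probability $O(\eta/\delta)=O(\kappa^{-3})$ over $H$, the conditional probability of a difference is at most $\delta/12$. Outside these two exceptional sets, the real payoff has conditional expectation at least $\delta/6$ given $H$. By the Borel--Cantelli lemma, almost every $H$ has this property for all large $\kappa$.

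Fix such an $H$. For each pair of neighbors, define a distinguisher that generates $P_j$ as above and outputs the real test's guess if the test concerns that pair, and $0$ otherwise. The expected real payoff is at most the error probability of $\Pi$ on a uniform input plus the sum of the advantages of these distinguishers. The number of terms is constant, and $\delta=1/\mathrm{poly}(\kappa)$. So one of the terms is not negligible, and $\Pi$ is not a semi-honest protocol for $g$.

There are countably many functions $g$ and protocols $\Pi$. Hence almost every $H$ defeats all of them at once. By Theorem~\ref{thm:uc}, almost every $H$ also satisfies $\UC(f)$.
\end{proof}

\end{document}
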